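\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\it Proof:\ }}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\BR}{{\mathbb R^d}}
\newcommand{\fff}{\mathscr F}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\hh}{\mathfrak h}
\newcommand{\YY}{\mathcal Y}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\DD}{\mathbb D}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\pf}{P_{\rm f}}
\newcommand{\pt}{P_{\rm tot}}
\newcommand{\ecl}{E_{\rm cl}}
\newcommand{\bH}{\bar H}
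\newcommand{\la}{\hat\lambda}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\sc Enhanced binding of an $N$-particle system interacting with a scalar field: all strong couplings and the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N\geq1$ relativistic or nonrelativistic particles linearly coupled to a scalar Bose field, which may be massless. It is shown that a ground state exists for every sufficiently large coupling constant $\alpha$ if and only if the external potential is negative on a set of positive measure. For a shallow potential $\delta V$ the ground state appears at $\alpha\sim(\delta_*/\delta)^{1/2}$, with an explicit constant $\delta_*$. The proof is based on matching upper and lower bounds on the effective mass. These bounds also give the Landau--Pekar formula conjectured by My\'sliwy and Seiringer for regular polaron models.
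\end{abstract}

\section{Preliminaries}
\subsection{Introduction}
Let $T$ be a self-adjoint operator bounded from below. A \emph{ground state} of $T$ is an eigenvector with eigenvalue $\inf\sigma(T)$. A potential which is too shallow to bind free particles may bind them once they are coupled to a quantum field. This is called \emph{enhanced binding}. If the field is massless, the ground state energy lies at the edge of the continuous spectrum, and regular perturbation theory does not apply.

Enhanced binding was first proven by Hiroshima and Spohn \cite{hsp01} for the Pauli--Fierz model in the dipole approximation. For the full Pauli--Fierz model see K\"onenberg and Matte \cite{km13} and the references there. For a scalar field with linear coupling, that is, for the Nelson model, Hiroshima and Sasaki treated $N\geq2$ nonrelativistic particles in \cite{hs08} and $N\geq2$ relativistic particles in \cite{hs12}. Their Hamiltonian contains a coupling constant $\alpha$ and a scaling parameter $\kappa$. The main theorem of \cite{hs12}, Theorem 2.3, gives a ground state provided that $\kappa$ is large, $\alpha$ belongs to a bounded interval depending on $\kappa$, and the potential satisfies a condition (EN). This condition requires, among other things, that $\sqrt{-\Delta}+NV$ have a negative eigenvalue.

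The case of one nonrelativistic particle was taken up by Betz, Schmidt and Sellke \cite{bss24}. Using the Gaussian correlation inequality, they obtain a ground state for all large coupling constants when the potential is radial and monotone and the pair interaction induced by the field is radially monotone. For a well of depth $\delta$ their sufficient coupling is of order $\delta^{-2}$.

Enhanced binding is expected to reflect the growth of the effective mass; see Lieb and Seiringer \cite{ls14}. For the Fr\"ohlich polaron the Landau--Pekar formula for this mass is known through the work of Brooks and Seiringer \cite{bs22}, Polzer \cite{pol23} and Brooks \cite{bro24}. For regular form factors and a massive field, My\'sliwy and Seiringer \cite{ms22} proved, under additional conditions on the dispersion relation, that the mass diverges and that the Landau--Pekar formula holds in a window of large momenta. They conjectured the formula at zero momentum.

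In this paper we remove the restrictions of \cite{hs12} on $N$, $\kappa$, $\alpha$ and $V$ listed above, and we determine asymptotically the coupling constant at which the ground state appears.

\subsection{Main results}
The Hamiltonian is
\begin{equation}\label{H}
H^V=\sum_{j=1}^N\big(\Omega_j+V(x_j)\big)+\kappa^2\hf+\kappa\alpha\,\phi(\rho_X),
\end{equation}
where $\Omega_j$ is a relativistic or nonrelativistic kinetic energy, $\hf$ is the free field Hamiltonian, and the last term is the linear interaction. We write $V_\pm=\max\{\pm V,0\}$. We show the following.
\begin{description}
\item[(A)] For every $N\geq1$ and $\kappa>0$, $H^V$ has a unique ground state for all large $\alpha$ if and only if $V_-\not\equiv0$ (Theorem \ref{enhanced}).
\item[(B)] For $N\geq2$ relativistic particles, the lower bound on $\alpha$ in (A) can be chosen independently of $\kappa$ (Theorem \ref{enhanced}).
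\item[(C)] For a short-range potential and small $\delta$, $H^{\delta V}$ has no ground state if $\alpha^2\delta\leq\delta_*-\epsilon$, and has one if $\alpha^2\delta\geq\delta_*+\epsilon$. Here $\delta_*$ is the coupling constant threshold of a one-body Schr\"odinger operator with the Landau--Pekar mass (Theorem \ref{sharp}).
\item[(D)] The effective mass obeys the Landau--Pekar formula (Theorem \ref{LP}).
\end{description}

\subsection{Strategies}
{\bf (Stability condition)} Let $E^V=\inf\sigma(H^V)$. At strong coupling the particles form one cluster, so the stability condition of Griesemer, Lieb and Loss \cite{gll01} reduces to $E^V<E^0$. That the stability condition yields a ground state is known for closely related models \cite{gll01,pan06,hs12,hm22}. We give a short proof in the spirit of Gross \cite{gro72}, which needs no exponential decay.

{\bf (Upper bound by a collective coordinate)} We localize an almost minimizer of $H^0$ and average over the center of localization, as in \cite{gll01,gs12}. The variable which we localize is the position of the deformation of the field. Collective coordinates of the field are used for the Fr\"ohlich polaron in \cite{bs22,bro24}. Ours is a critical point of a smeared field. With high probability it does not change when a particle moves, so the particles contribute only $o(\alpha^{-2})$ to the localization error.

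{\bf (Lower bound by a diamagnetic inequality)} As in \cite{ms22}, we introduce a velocity $v$ as a multiplier for the total momentum $\pt$. We then compare the expectation of $H^0-v\cdot\pt$ in a state $\Psi$ with that of $H^0$ in $|\Psi|$. The error is quadratic in $v$, so the resulting bound remains sharp down to zero momentum. The passage from this bound to $H^V$ follows an idea of \cite{ls14}.

Section 2 contains the precise statements and the stability condition. Section 3 contains the two bounds and the proofs of (A)--(C). The ground state is constructed in Appendix \ref{appa}, and (D) is proven in Appendix \ref{appb}.

\subsection{Definition}
Let $d\geq1$, $N\geq1$, $X=(x_1,\dots,x_N)\in\RR^{dN}$, $p_j=-i\nabla_{x_j}$ and $m_j>0$. We treat two cases together:
\[
{\rm (R)}\quad\Omega_j=\sqrt{p_j^2+m_j^2}-m_j,\qquad\qquad{\rm (NR)}\quad\Omega_j=\frac{p_j^2}{2m_j}.
\]
Let $\fff$ be the boson Fock space over $L^2(\BR)$. Scalar products are antilinear in the first entry. We write $a(f)=\int\overline{f(k)}a(k)dk$, $a^*(f)=a(f)^*$ and $\phi(f)=2^{-1/2}(a^*(f)+a(f))$, and we set
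\[
\hf=\dG(\omega),\qquad\pf=\dG(k),\qquad\NN=\dG(1),\qquad\pt=\sum_jp_j+\pf.
\]
Given cutoff functions $\la_j$, put
\[
\rho_X(k)=\sum_j\la_j(k)e^{-ik\cdot x_j},\qquad\lambda(k)=\sum_j\la_j(k).
\]
Then $H^V$ is defined by \eqref{H} on $L^2(\RR^{dN})\otimes\fff$, with $\kappa>0$ and $\alpha\geq0$. (The sign of $\alpha$ can be changed by a unitary transformation.) The following conditions are in force throughout.
\begin{description}
\item[(V)] $V$ is real and $V(1-\Delta)^{-1/2}$ is compact.
\item[(DR)] $\omega$ is continuous and even, and $\omega(k)>0$ for $k\neq0$.
\item[(UV)] $\la_j(-k)=\la_j(k)\geq0$ and $\la_j\in L^2(\BR)$.
\item[(IR)] $\la_j/\omega\in L^2(\BR)$.
\item[(OV)] $\la_i\la_j\not\equiv0$ for all $i,j$.
\end{description}
The model of \cite{hs12} is case (R) with $\omega(k)=|k|$, and (V), (UV), (IR) are its standing assumptions. The overlap condition (OV) says that every particle is coupled and that any two attract each other. It is used in \cite{hs12} in the form $W_{ij}(0)<0$. Some such condition is needed, since a particle with $\la_j=0$ does not feel the field.

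By the Kato--Rellich theorem $H^V$ is self-adjoint on the domain of $\sum_j\Omega_j+\hf$. The operator $H^0$ commutes with $\pt$. We write $\av{A}_\Psi=(\Psi,A\Psi)$, in the sense of forms. By (V) and the operator monotonicity of the square root,
\begin{equation}\label{Vbound}
|V(x_j)|\leq C(\Omega_j+1),\qquad|V(x_j)|\one_{|x_j|\geq R}\leq\epsilon_R(\Omega_j+1),\qquad\lim_{R\to\infty}\epsilon_R=0.
\end{equation}
Translating a trial vector to infinity therefore gives $E^V\leq E^0$. We set $\bH=H^0-E^0$.

\section{Existence of a ground state}
\subsection{Completion of the square}
We work in the Schr\"odinger representation. Let $\hh=\{f\in L^2(\BR):f(-k)=\overline{f(k)}\}$. This is a real Hilbert space whose complexification is $L^2(\BR)$. Then $\fff\cong L^2(\QQ,\mu)$, and the $\phi(f)$, $f\in\hh$, are centered Gaussian variables with covariance $\frac12(f,g)$. Let $D$ be the gradient on $\QQ$, so that $D\phi(f)=f$. Then
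\[
a(f)\Psi=2^{-1/2}(f,D\Psi),\qquad\av{\dG(b)}_\Psi=\tfrac12\|b^{1/2}D\Psi\|^2
\]
for functions $b\geq0$. We use the usual chain rule \cite{bh91}. In particular
\begin{equation}\label{polar}
\omega^{1/2}D\Psi=\frac{\Psi}{|\Psi|}(G+iJ),\qquad G=\omega^{1/2}D|\Psi|,
\end{equation}
where $G$ and $J$ take values in $\hh$, and $D\Psi$, $G$, $J$ vanish a.e.\ on $\{\Psi=0\}$. The operator $H^V$ commutes with complex conjugation, and $\av{H^V}_{|\Psi|}\leq\av{H^V}_\Psi$.

Define
\begin{align*}
B\Psi&=\kappa\,\omega^{1/2}D\Psi+\alpha\,\omega^{-1/2}\rho_X\Psi,\qquad\ecl=-\frac{\alpha^2}2\|\lambda/\sqrt\omega\|^2,\\
U(X)&=\sum_{i<j}\int\frac{\la_i(k)\la_j(k)}{\omega(k)}\big(1-\cos k\cdot(x_i-x_j)\big)dk.
\end{align*}
Put $K=H^0-\ecl$ and $e_0=\inf\sigma(K)$, so that $K=\bH+e_0$. Let $\diam X=\max_{i,j}|x_i-x_j|$.

\begin{lemma}\label{square}
For $\Psi$ in the form domain of $H^0$,
\begin{equation}\label{K}
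\av K_\Psi=\sum_j\av{\Omega_j}_\Psi+\tfrac12\|B\Psi\|^2+\alpha^2\av U_\Psi.
\end{equation}
Moreover $U(X)\geq c\min\{\diam X,1\}^2$ with some $c>0$, and
\begin{equation}\label{e0}
\lim_{A\to\infty}A^{-2}\sup\{e_0:\ 0\leq\alpha\leq A,\ \kappa>0\}=0.
\end{equation}
\end{lemma}
\proof
Expand $\|B\Psi\|^2$ and use $2U=\|\lambda/\sqrt\omega\|^2-\|\rho_X/\sqrt\omega\|^2$. This gives \eqref{K}. By (OV), each term of $U$ is a continuous function of $x=x_i-x_j$ which is positive for $x\neq0$ and is at least $c|x|^2$ near $0$. It has a positive limit at infinity by the Riemann--Lebesgue lemma. The bound on $U$ follows.

For \eqref{e0}, take a normalized $\Psi=f(X)\exp(-\frac\alpha\kappa\phi(\lambda/\omega))$, where $f$ is a bump function of width $s$ supported in $|X|\leq s$. Then $B\Psi=\alpha\omega^{-1/2}(\rho_X-\lambda)\Psi$, and hence
\[
e_0\leq Cs^{-2}+\alpha^2\sup_{|X|\leq s}\Big(\tfrac12\|(\rho_X-\lambda)/\sqrt\omega\|^2+U(X)\Big).
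\]
The supremum tends to zero with $s$.
\qed

\subsection{Main results}
\begin{theorem}{\bf (Enhanced binding)}\label{enhanced}
\begin{itemize}
\item[(1)] If $V\geq0$, then $H^V$ has no ground state for any $\alpha$ and $\kappa$.
\item[(2)] If $V_-\not\equiv0$, then for every $\kappa>0$ there is $\alpha_*(\kappa)<\infty$ such that $H^V$ has a unique ground state for all $\alpha\geq\alpha_*(\kappa)$.
\item[(3)] In case (R) one can take $\alpha_*(\kappa)=\bar\alpha$ if $N\geq2$, and $\alpha_*(\kappa)=\bar\alpha\max\{1,\kappa\}$ if $N=1$, where $\bar\alpha$ does not depend on $\kappa$.
\end{itemize}
\end{theorem}

To locate the transition we need the Landau--Pekar mass to be finite.
\begin{description}
\item[(M)] $\omega(k)\geq c\min\{|k|,1\}$ for some $c>0$, and $|k|\lambda/\omega^{3/2}\in L^2(\BR)$.
\end{description}
For $\omega(k)=|k|$ or $\omega(k)=\sqrt{k^2+m^2}$ this follows from (UV) and (IR), so it is no additional restriction on the model of \cite{hs12}. Define a positive definite matrix $M$, a kinetic energy $t$ and a threshold $\delta_*$ by
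\begin{gather*}
M=\frac1{\kappa^4}\int\frac{\lambda(k)^2}{\omega(k)^3}\,k\otimes k\,dk,\qquad t(p)=\tfrac12\,p\cdot M^{-1}p,\\
\delta_*=\sup\{\tau\geq0:\ t(p)+\tau NV\geq0\mbox{ on }L^2(\BR)\}.
\end{gather*}
If $V_-\not\equiv0$, then $\delta_*<\infty$.

\begin{theorem}{\bf (Sharp threshold)}\label{sharp}
Assume (M) and fix $\kappa>0$.
\begin{itemize}
\item[(1)] $\displaystyle\lim_{\alpha\to\infty}\alpha^2\big(E^{V/\alpha^2}-E^0\big)=\inf\sigma\big(t(p)+NV\big)$.
\item[(2)] Let $\tau>\delta_*$. For all sufficiently small $\delta>0$, $H^{\delta V}$ has a unique ground state for every $\alpha\geq\sqrt{\tau/\delta}$.
\item[(3)] Suppose that $V_-\leq C(-\Delta)$ for some $C$, so that $\delta_*>0$, and let $0<\tau<\delta_*$. For all sufficiently small $\delta>0$, $H^{\delta V}$ has no ground state for any $0\leq\alpha\leq\sqrt{\tau/\delta}$.
\end{itemize}
\end{theorem}

Let $E(P)$ be the bottom of the spectrum of the fiber of $H^0$ at $\pt=P$. Under (M) put $\gamma=\frac12\kappa^2\inf_{|k|\geq1}\omega(k)>0$.

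\begin{theorem}{\bf (Landau--Pekar formula)}\label{LP}
Assume (M), and fix $\kappa>0$ and $\theta\in(0,1)$. For all sufficiently large $\alpha$ we have $E(0)=E^0$ and
\[
\min\Big\{\gamma,\ (1-\theta)\frac{t(P)}{\alpha^2}\Big\}\leq E(P)-E(0)\leq(1+\theta)\frac{t(P)}{\alpha^2}\qquad\mbox{for all }P\in\BR.
\]
\end{theorem}

\begin{example}{\rm
For $d\geq3$, the hypothesis of Theorem \ref{sharp}(3) holds if $V_-\in L^{d/2}$ or $V_-\leq C|x|^{-2}$. Let $d=3$, $\omega(k)=|k|$ and $V=-\one_{|x|\leq a}$, and let $\lambda$ be radial. Then $M=M_0I$ with $M_0=\frac13\kappa^{-4}\int\lambda^2|k|^{-1}dk$. As $\delta\to0$, the ground state appears at
\[
\alpha=(1+o(1))\,\frac{\pi}{a\sqrt{8NM_0\delta}}.
\]
The masses $m_j$ and the choice between (R) and (NR) do not enter.}
\end{example}

\begin{remark}{\rm
A regular polaron model in the sense of \cite{ms22}, with form factor $v\not\equiv0$, is case (NR) with $N=\kappa=1$ and $\la_1=\sqrt2|v|$, after the phase of $v$ is removed by a unitary transformation. It satisfies (DR), (UV), (IR), (OV) and (M). The coupling constant of \cite{ms22} is our $\alpha^2$. Letting first $P\to0$ and then $\alpha\to\infty$ in Theorem \ref{LP} gives
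\[
\alpha^{-2}M_{\rm eff}\to\frac2d\int\frac{k^2|v(k)|^2}{\omega(k)^3}dk,
\]
which is the conjecture of \cite{ms22}.}
\end{remark}

\begin{remark}{\rm
Theorem \ref{sharp} does not decide what happens inside the window $\alpha^2\delta=\delta_*+o(1)$. In particular, we do not prove that the set of $\alpha$ for which a ground state exists is exactly a half-line.}
\end{remark}

\subsection{Stability condition}
We first record the localization formula. Let $\tau^j_z$ be the translation $x_j\mapsto x_j+z$, and let $\tau_z=\tau^1_z$. In case (R),
\[
\av{\Omega_j}_\Psi=\frac12\int\nu_j(dz)\|\tau^j_z\Psi-\Psi\|^2,
\]
where the L\'evy measure $\nu_j$ is symmetric and absolutely continuous, and $\int|z|^2\nu_j(dz)=d/m_j$.

Call a real function $\chi$ on $\RR^{dN}\times\QQ$ \emph{regular} if it is Lipschitz in $X$, uniformly on $\QQ$, and $\|\omega^{1/2}D\chi\|$ is bounded. A bounded regular $\chi$ preserves the form domain, and the product rule gives
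\begin{equation}\label{IMS}
\av{H^V}_{\chi\Psi}=\Re(\chi^2\Psi,H^V\Psi)+\LL(\chi),\qquad\LL(\chi)=\frac{\kappa^2}2\big\langle\|\omega^{1/2}D\chi\|^2\big\rangle_\Psi+\sum_j\LL_j(\chi).
\end{equation}
Here
\[
\LL_j(\chi)=\begin{cases}\frac12\int\nu_j(dz)\Re\big(\tau^j_z\Psi,(\tau^j_z\chi-\chi)^2\Psi\big)&\mbox{in case (R)},\\[1mm]
\frac1{2m_j}\av{|\nabla_j\chi|^2}_\Psi&\mbox{in case (NR)}.\end{cases}
\]
If $\chi$ depends only on $X$ and has Lipschitz constant $\ell$, then $|\LL(\chi)|\leq C\ell^2\|\Psi\|^2$.

Define
\[
\Sigma^V=\lim_{R\to\infty}\inf\{\av{H^V}_\Psi:\ \|\Psi\|=1,\ \Psi=0\mbox{ for }|X|\leq R\}.
\]

\begin{proposition}\label{exist}
$H^V$ has at most one ground state up to scalar multiples, and $H^0$ has none. If $E^V<\Sigma^V$, then $H^V$ has a ground state.
\end{proposition}
The proof is given in Appendix \ref{appa}.

\begin{lemma}\label{stab}
There is $\alpha_0$ such that $\Sigma^{\delta V}\geq E^0$ for all $\alpha\geq\alpha_0$, $\kappa>0$ and $0\leq\delta\leq1$. For these parameters, $E^{\delta V}<E^0$ therefore implies that $H^{\delta V}$ has a unique ground state.
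\end{lemma}
\proof
Let $L\geq1$. Choose $\chi_1,\chi_2$, Lipschitz functions of $\diam X/L$, such that $\chi_1^2+\chi_2^2=1$, $\chi_1=0$ for $\diam X\geq2L$, and $\chi_2=0$ for $\diam X\leq L$. Let $\Psi$ be normalized and vanish for $|X|\leq R$.

We have $\sum_j(\Omega_j+\delta V(x_j))\geq-C$ uniformly in $\delta\in[0,1]$. Hence Lemma \ref{square} gives
\[
\av{H^{\delta V}-E^0}_{\chi_2\Psi}\geq(c\alpha^2-C-e_0)\|\chi_2\Psi\|^2\geq0
\]
for $\alpha\geq\alpha_0$, where $\alpha_0$ is independent of $\kappa,\delta,L,R$. On the support of $\chi_1\Psi$ all $|x_j|$ are at least $R'=R/\sqrt N-2L$. By \eqref{Vbound} and \eqref{K},
\[
\av{H^{\delta V}-E^0}_{\chi_1\Psi}\geq\av{\bH-\epsilon_{R'}(\bH+e_0+N)}_{\chi_1\Psi}\geq-\epsilon_{R'}(e_0+N)
\]
for large $R$. By \eqref{IMS} we obtain $\Sigma^{\delta V}\geq E^0-CL^{-2}$. Let $L\to\infty$.
\qed

\section{Proof of the main theorems}
Let $\cS$ be the set of unit vectors in $\Ran\one_{[0,1]}(\bH)$. By Lemma \ref{square}, as $\alpha\to\infty$,
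\begin{equation}\label{low}
\av K_\Psi=o(\alpha^2)\quad\mbox{and}\quad\av U_\Psi\to0,\quad\mbox{uniformly in $\Psi\in\cS$ and $\kappa>0$}.
\end{equation}
Probabilities below refer to the measure $|\Psi|^2dX\,d\mu$.

\subsection{Localization of the field}\label{field}
Fix $n$ so large that $\lambda\not\equiv0$ on $\Lambda_n=\{1/n\leq|k|\leq n\}$. Let $M_n$ and $t_n$ be defined like $M$ and $t$, with the integral restricted to $\Lambda_n$. This does not require (M). Set
\[
h=\frac\lambda{\omega^2}\one_{\Lambda_n},\qquad h_y=e^{-ik\cdot y}h\in\hh,\qquad u(y)=-\frac\kappa\alpha\phi(h_y),\qquad w(y)=(h_y,\lambda/\omega).
\]
We take a measurable version of the random field $u$. The function $w(y)=\int_{\Lambda_n}\lambda^2\omega^{-3}\cos(k\cdot y)dk$ is smooth and even, has bounded derivatives, and vanishes at infinity. Moreover
\begin{equation}\label{w}
w(y)<w(0)\quad(y\neq0),\qquad-\nabla^2w(0)=\int h^2\omega\,k\otimes k\,dk=\kappa^4M_n.
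\end{equation}
The next lemma says that, seen from the first particle, $u$ is close to $w$.

\begin{lemma}\label{point}
There is $C$, independent of $\alpha,\kappa$ and $y$, such that
\[
\alpha^2\|(u(x_1+y)-w(y))\Psi\|^2\leq C\big(\av K_\Psi+\kappa^2\|\Psi\|^2\big).
\]
\end{lemma}
\proof
Fix $X$, and put $f=h_{x_1+y}$ and $b=a(f)+\frac\alpha{\sqrt2\kappa}(f,\rho_X/\omega)$. Then $\sqrt2\kappa\,b\Psi=(f/\sqrt\omega,B\Psi)$ and $[b,b^*]=\|h\|^2$. Hence $\xi=2^{-1/2}(b+b^*)$ satisfies
\[
\kappa^2\|\xi\Psi\|^2\leq\kappa^2\big(2\|b\Psi\|^2+\|h\|^2\|\Psi\|^2\big)\leq\|h/\sqrt\omega\|^2\|B\Psi\|^2+\kappa^2\|h\|^2\|\Psi\|^2.
\]
We have
\[
u(x_1+y)-w(y)=-\frac\kappa\alpha\xi+\big(f,(\rho_X-\lambda e^{-ik\cdot x_1})/\omega\big).
\]
The last term is bounded by $C\min\{\diam X,1\}\leq C'U(X)^{1/2}$. Integrate over $X$ and use \eqref{K}.
\qed

\begin{lemma}\label{overlap}
Let $z\neq0$. Then $\sup_{\Psi\in\cS}(|\Psi|,\tau_z|\Psi|)\to0$ as $\alpha\to\infty$ and $\alpha/\kappa\to\infty$. If $N\geq2$, this holds as $\alpha\to\infty$ uniformly in $\kappa$.
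\end{lemma}
\proof
We have
\[
0<w(0)-w(z)\leq|u(x_1)-w(0)|+|u((x_1+z)-z)-w(-z)|.
\]
Multiply by $|\Psi|\,\tau_z|\Psi|$ and integrate. By the Schwarz inequality and Lemma \ref{point} with $y=0$ and $y=-z$, the right-hand side contributes at most $C\alpha^{-1}(\av K_\Psi+\kappa^2)^{1/2}$. Now use \eqref{low}. If $N\geq2$, one of $|x_1-x_2|$ and $|x_1+z-x_2|$ is at least $|z|/2$. Thus $(|\Psi|,\tau_z|\Psi|)\leq2\|\one_{\diam X\geq|z|/2}\Psi\|$, which tends to zero by \eqref{low}.
\qed

In the rest of this subsection $\kappa$ is fixed. Let $\zeta(y)=c(1+|y|)^{-2d}$ with $\int\zeta=1$, and let $\YY$ be the real Hilbert space $L^2(\BR,\zeta\,dy)$. Translations act on $\YY$ as a strongly continuous group. Almost surely $u\in\YY$. We set
\[
g_x=u(x+\cdot\,),\qquad Z_z(x)=\|g_{x+z}-w(z+\cdot\,)\|_\YY,\qquad Z=Z_0.
\]
As a multiplication operator, $Z_z$ means $Z_z(x_1)$. Integrating Lemma \ref{point} against $\zeta(y-z)dy$ gives
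\begin{equation}\label{ZK}
\alpha^2Z_z^2\leq C(K+1)\qquad\mbox{uniformly in }z.
\end{equation}
Since $Z_z(x)^2=\int\zeta(y-x-z)(u(y)-w(y-x))^2dy$ and $|\nabla\zeta|\leq2d\,\zeta$, the function $Z_z$ is locally Lipschitz in $x$, with
\begin{equation}\label{Zlip}
|\nabla_xZ_z|\leq d\,Z_z+\|\nabla w\|_\infty.
\end{equation}
Let $T:\hh\to\YY$ be the Hilbert--Schmidt operator $(Tf)(y)=(h_y,f)$. If $\Phi$ is a $C^1$ function on $\YY$ with bounded gradient $\Phi'$, the chain rule gives
\begin{equation}\label{chain}
D\Phi(g_x)=-\frac\kappa\alpha\,e^{-ik\cdot x}\,T^*\Phi'(g_x),\qquad\|\omega^{1/2}T^*\|\leq\|\omega^{1/2}h\|.
\end{equation}

\begin{lemma}\label{tail}
For each $\eta>0$ there is $C$ such that $\|\one_{Z_z\geq\eta}\Psi\|\leq C\alpha^{-2}$ for all large $\alpha$, uniformly in $z\in\BR$ and $\Psi\in\cS$.
\end{lemma}
\proof
Let $\vartheta=\Theta(Z_z)$, where $0\leq\Theta\leq1$ is smooth, $\Theta=0$ on $[0,\eta/2]$ and $\Theta=1$ on $[\eta,\infty)$. By \eqref{Zlip} and \eqref{chain}, $\vartheta$ is regular, uniformly in $z$ and $\alpha\geq1$. It does not depend on $x_2,\dots,x_N$. Put $\chi=\vartheta^2$. Then
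\[
\|\omega^{1/2}D\chi\|^2+|\nabla_1\chi|^2\leq C\chi,\qquad(\tau_y\chi-\chi)^2\leq C|y|^2(\tau_y\chi+\chi).
\]
By the Schwarz inequality, $\LL(\chi)\leq C\|\chi\Psi\|$ in both cases (R) and (NR). Since $\|\bH\Psi\|\leq1$, \eqref{IMS} yields $\av\bH_{\chi\Psi}\leq C\|\chi\Psi\|$. On the other hand, $Z_z\geq\eta/2$ where $\chi\neq0$. So \eqref{ZK} and \eqref{e0} give
\[
\av\bH_{\chi\Psi}\geq(c\alpha^2\eta^2-1-e_0)\|\chi\Psi\|^2\geq c'\alpha^2\|\chi\Psi\|^2
\]
for large $\alpha$. Hence $\|\chi\Psi\|\leq C\alpha^{-2}$.
\qed

\subsection{Collective coordinate}
Let $Q=(Q_1,\dots,Q_d)$ be regular functions of $x_1$ and the field. For a unit vector $\Psi\in D(H^0)$ define a matrix $\DD$ and a number $\cR$ by
\[
\DD_{ll'}=\kappa^2\big\langle(DQ_l,\omega DQ_{l'})\big\rangle_\Psi,\qquad
\cR=\begin{cases}\int\nu_1(dz)\big(\tau_z|\Psi|,|\tau_zQ-Q|^2|\Psi|\big)&\mbox{(R)},\\[1mm]
m_1^{-1}\sum_l\av{|\nabla_1Q_l|^2}_\Psi&\mbox{(NR)}.\end{cases}
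\]
For real $f\in C_0^\infty(\BR)$ with $\|f\|=1$, put $V_f(y)=\int V(x+y)f(x)^2dx$. By (V), $V$ is uniformly locally square integrable. So $V_f$ is bounded and continuous, and $V_f(0)=(f,Vf)$.

\begin{lemma}\label{trial}
We have
\begin{equation}\label{tr1}
E^V\leq\av{H^0}_\Psi+\tfrac12\big(f,p\cdot(\DD+\cR)p\,f\big)+\sum_j\av{V_f(x_j-Q)}_\Psi.
\end{equation}
If $\Psi$ is real and $P\in\BR$, then also
\begin{equation}\label{tr2}
\av{H^0}_{e^{iP\cdot Q}\Psi}\leq\av{H^0}_\Psi+\tfrac12P\cdot(\DD+\cR)P.
\end{equation}
\end{lemma}
\proof
Let $F_a=f(Q-a)$ for $a\in\BR$, so that $\int F_a^2da=1$. The operator $H^{V(\cdot-a)}$ is unitarily equivalent to $H^V$. Therefore
\[
E^V\leq\int\av{H^{V(\cdot-a)}}_{F_a\Psi}\,da=\av{H^0}_\Psi+\int\LL(F_a)\,da+\sum_j\av{V_f(x_j-Q)}_\Psi
\]
by \eqref{IMS}. The field part of $\int\LL(F_a)da$ equals $\frac12(f,p\cdot\DD p\,f)$. The particle part is at most $\frac12\cR\|\nabla f\|^2$, because $\int(f(y-a)-f(y'-a))^2da\leq|y-y'|^2\|\nabla f\|^2$. This proves \eqref{tr1}. For \eqref{tr2}, note that $H^0$ is real and add the identities \eqref{IMS} for $\chi=\cos P\cdot Q$ and $\chi=\sin P\cdot Q$.
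\qed

\begin{proposition}\label{coord}
Fix $\kappa$ and $n$. For each $\alpha>0$ there is $Q$ as above such that $Q-x_1$ commutes with $\pt$ and, as $\alpha\to\infty$, uniformly in $\Psi\in\cS$,
\[
\alpha^2\DD\to M_n^{-1},\qquad\alpha^2\cR\to0,\qquad x_j-Q\to0\ \mbox{ in probability for each }j.
\]
\end{proposition}
\proof
{\it Construction.} Take a real even Schwartz function $\varphi$ with $\int\varphi(y)e^{-ik\cdot y}dy=1$ on $\Lambda_n$. Then $\varphi*Tf=Tf$ for $f\in\hh$, and $\varphi*w=w$. The map $(g,y)\mapsto\nabla(\varphi*g)(y)$ is smooth on $\YY\times\BR$ and vanishes at $(w,0)$. Its $y$-derivative at this point is $-\kappa^4M_n$, by \eqref{w}. The implicit function theorem gives $r,\eta>0$ and a smooth map
\[
q:\{g\in\YY:\|g-w\|_\YY<3\eta\}\to\{y\in\BR:|y|<r\}
\]
with bounded derivative, such that $q(g)$ is the only critical point of $\varphi*g$ in $\{|y|<3r\}$. We have $q(w)=0$ and
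\begin{equation}\label{qprime}
q'(w)Tf=(\kappa^4M_n)^{-1}\nabla(Tf)(0)=(\kappa^4M_n)^{-1}(-ikh,f).
\end{equation}
The function $z\mapsto\|w-w(z+\cdot\,)\|_\YY$ is continuous, is positive for $z\neq0$, and tends to $\|w\|_\YY$ at infinity. After decreasing $\eta$ we may assume that
\begin{equation}\label{sep}
\|w-w(z+\cdot\,)\|_\YY\geq2\eta\qquad(|z|\geq2r).
\end{equation}
Let $\Theta$ be smooth, with $\Theta=1$ on $[0,\eta]$ and $\Theta=0$ on $[2\eta,\infty)$. Put $\Phi(g)=\Theta(\|g-w\|_\YY)q(g)$, extended by zero, and
\[
Q=Q(x_1),\qquad Q(x)=x+\Phi(g_x).
\]
The map $\Phi$ does not depend on $\alpha$. Since each $u(x_1+y)$ commutes with $\pt$, so does $Q-x_1$.

If $Z(x)<3\eta$, then $x+q(g_x)$ is the only critical point of $\varphi*u$ within distance $3r$ of $x$, and its distance from $x$ is less than $r$. It follows that
\begin{equation}\label{same}
x+q(g_x)=x'+q(g_{x'})\qquad\mbox{if }Z(x),Z(x')<3\eta\mbox{ and }|x-x'|\leq2r.
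\end{equation}
So $\nabla_xq(g_x)=-I$ on the open set $\{Z<3\eta\}$. Together with \eqref{Zlip}, this shows that $Q(x)$ is Lipschitz with a constant independent of $\alpha$ and of the field, and that $\nabla_xQ=0$ on $\{Z<\eta\}$. By \eqref{chain}, $Q$ is regular.

{\it The field term and the position.} By \eqref{ZK} and \eqref{low}, $g_{x_1}\to w$ in probability. Hence $Q-x_1\to0$ in probability, and $x_j-x_1\to0$ in probability by \eqref{low}. By \eqref{chain}, $\alpha^2\DD_{ll'}$ is the expectation of
\[
\kappa^4\big(T^*\Phi_l'(g),\,\omega\,T^*\Phi_{l'}'(g)\big)\qquad\mbox{at }g=g_{x_1}.
\]
This is a bounded continuous function of $g\in\YY$. By \eqref{qprime} and \eqref{w}, its value at $g=w$ is the $(l,l')$ entry of
\[
\kappa^4(\kappa^4M_n)^{-1}(\kappa^4M_n)(\kappa^4M_n)^{-1}=M_n^{-1}.
\]
Thus $\alpha^2\DD\to M_n^{-1}$.

{\it The particle term.} In case (NR), Lemma \ref{tail} gives $\cR\leq C\|\one_{Z\geq\eta}\Psi\|^2\leq C\alpha^{-4}$.

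Consider case (R). Suppose that $Z(x)<\eta$, $Z(x+z)<\eta$ and $Q(x+z)\neq Q(x)$. Then $|z|>2r$ by \eqref{same}. By \eqref{sep} and the triangle inequality, $Z_z(x)\geq\eta$ and $Z_{-z}(x+z)\geq\eta$. Therefore, for all $x$ and $z$,
\[
|Q(x+z)-Q(x)|^2\leq C|z|^2\big(\one_{Z(x)\geq\eta}+\one_{Z(x+z)\geq\eta}+\one_{Z_z(x)\geq\eta}\one_{Z_{-z}(x+z)\geq\eta}\big).
\]
Let $\tilde\nu(dz)=|z|^2\nu_1(dz)$, a finite symmetric measure. The Schwarz inequality and Lemma \ref{tail} give
\[
\cR\leq C\alpha^{-2}\Big\|\int\tilde\nu(dz)\,\tau_z|\Psi|\Big\|+C\alpha^{-4}.
\]
The square of the norm on the right is $\iint\tilde\nu(dz)\tilde\nu(dz')(|\Psi|,\tau_{z-z'}|\Psi|)$. Since $\tilde\nu$ has no atoms, this tends to zero by Lemma \ref{overlap} and dominated convergence.
\qed

Apply \eqref{tr1} to the potential $\tau V/\alpha^2$, with this $Q$ and a unit vector $\Psi\in\Ran\one_{[0,\alpha^{-3}]}(\bH)$. Taking the infimum over $f$, we obtain for every $\tau>0$
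\begin{equation}\label{upper}
\limsup_{\alpha\to\infty}\alpha^2\big(E^{\tau V/\alpha^2}-E^0\big)\leq\inf\sigma\big(t_n(p)+\tau NV\big).
\end{equation}
Under (M) we have $M_n\to M$, so \eqref{upper} then also holds with $t$ in place of $t_n$.

\subsection{Energy--momentum inequality}
\begin{lemma}{\bf (Diamagnetic inequality with a velocity)}\label{dia}
Let $\Psi$ belong to the form domains of $H^0$ and $\dG(k^2/\omega)$. Then for every $v\in\BR$,
\[
\av{\bH-v\cdot\pt}_\Psi\geq-\kappa^{-2}\big\langle\dG\big((v\cdot k)^2/\omega\big)\big\rangle_\Psi-|v|^2\sum_j\av{\Omega_j+m_j}_\Psi.
\]
\end{lemma}
\proof
Since $2|k|\leq\omega+k^2/\omega$, the expectation of $\pt$ is well defined.

We begin with the field. In \eqref{polar} the functions $|G(k)|^2$ and $|J(k)|^2$ are even in $k$. So the diagonal terms drop out of $\av{v\cdot\pf}_\Psi$, and
\[
\av{v\cdot\pf}_\Psi=\Re\Big(\frac{v\cdot k}\omega G,\,iJ\Big)\leq\frac{\kappa^2}2\|J\|^2+\frac1{2\kappa^2}\Big\|\frac{|v\cdot k|}\omega G\Big\|^2.
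\]
We have $\frac12\|J\|^2=\av\hf_\Psi-\av\hf_{|\Psi|}$. The multiplier $|v\cdot k|/\omega$ is real and even, so the last norm does not decrease when $G$ is replaced by $G+iJ$. Hence
\begin{equation}\label{dia1}
\av{\kappa^2\hf-v\cdot\pf}_\Psi\geq\kappa^2\av\hf_{|\Psi|}-\kappa^{-2}\big\langle\dG\big((v\cdot k)^2/\omega\big)\big\rangle_\Psi.
\end{equation}

Next we claim that, for one particle with kinetic energy $\Omega$ and mass $m$,
\begin{equation}\label{dia2}
\av{\Omega-v\cdot p}_\psi\geq\av\Omega_{|\psi|}-|v|^2\av{\Omega+m}_\psi.
\end{equation}
In case (NR) this follows from $\Omega-v\cdot p=(p-mv)^2/2m-m|v|^2/2$ and the ordinary diamagnetic inequality. In case (R), let $F(x,s)=(e^{-s(\Omega+m)}\psi)(x)$ for $s>0$, and write $\partial=(\nabla_x,\partial_s)$. By the Fourier transformation,
\[
\av{\Omega+m}_\psi=\int\big(|\partial F|^2+m^2|F|^2\big)\,dx\,ds,\qquad\av{v\cdot p}_\psi=-2\Re\int\overline{\partial_sF}\;v\cdot pF\,dx\,ds,
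\]
and $F$ minimizes the first integral among all $H^1$ functions with boundary value $\psi$. Write $\partial F=(F/|F|)(\partial|F|+iI)$ with real $I=(I_x,I_s)$, and $I=0$ where $F=0$. Then
\[
2\big|\Re\,\overline{\partial_sF}\;v\cdot pF\big|=2\big|\partial_s|F|\;v\cdot I_x-I_s\,v\cdot\nabla_x|F|\big|\leq2|v|\,\big|\partial|F|\big|\,|I|\leq|I|^2+|v|^2|\partial F|^2.
\]
Since $|\partial F|^2=|\partial|F||^2+|I|^2$, we get
\[
\av{\Omega+m-v\cdot p}_\psi\geq\int\big(|\partial|F||^2+m^2|F|^2\big)\,dx\,ds-|v|^2\av{\Omega+m}_\psi.
\]
The integral is at least $\av{\Omega+m}_{|\psi|}$, because $|F|$ has boundary value $|\psi|$. This proves \eqref{dia2}.

Add \eqref{dia1} and the inequalities \eqref{dia2} for all particles. The interaction is a multiplication operator, so it has the same expectation in $\Psi$ and $|\Psi|$. Finally use $\av\bH_{|\Psi|}\geq0$.
\qed

We recall the pull-through formula, which results from commuting $a(k)$ with the Hamiltonian (see e.g.\ \cite{ger00}). If $\Psi\in D(H^V)$ and $H^V\Psi\in D(\hf^{1/2})$, then for a.e.\ $k$
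\[
\big(H^V-E^V+\kappa^2\omega(k)\big)a(k)\Psi=a(k)(H^V-E^V)\Psi-2^{-1/2}\kappa\alpha\rho_X(k)\Psi.
\]
Consequently
\begin{equation}\label{pull}
\|a(k)\Psi\|\leq\frac{\|a(k)(H^V-E^V)\Psi\|}{\kappa^2\omega(k)}+\frac{\alpha\lambda(k)}{\sqrt2\,\kappa\,\omega(k)}\|\Psi\|.
\end{equation}

\begin{lemma}\label{EP}
Assume (M), fix $\kappa$ and $\theta\in(0,1)$, and let $\Pi=\one_{[0,\gamma]}(\bH)$. For all sufficiently large $A$ and all $0\leq\alpha\leq A$,
\[
A^2\bH\geq(1-\theta)\,t(\pt)\qquad\mbox{on }\Ran\Pi.
\]
\end{lemma}
\proof
Let $\Psi\in\Ran\Pi$ be normalized. For $|k|\geq1$ we have $\kappa^2\omega(k)\geq2\gamma$. Apply \eqref{pull} with $V=0$ to $\Psi,\bH\Psi,\dots,\bH^{l-1}\Psi$ and sum a geometric series. This gives
\[
\|a(k)\Psi\|\leq(2\gamma)^{-l}\|a(k)\bH^l\Psi\|+\frac{\sqrt2\,\alpha\lambda(k)}{\kappa\,\omega(k)}\qquad(|k|\geq1).
\]
As $l\to\infty$, the first term tends to zero in $L^2(\omega\,dk)$, because $\|\hf^{1/2}\bH^l\Psi\|\leq C_\alpha\gamma^l$. Hence, for $L\geq1$,
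\begin{equation}\label{high}
\kappa^{-2}\big\langle\dG\big(\one_{|k|>L}(v\cdot k)^2/\omega\big)\big\rangle_\Psi\leq\frac{2\alpha^2|v|^2}{\kappa^4}\int_{|k|>L}\frac{k^2\lambda^2}{\omega^3}dk.
\end{equation}
For $|k|\leq L$ we have $|k|/\omega\leq C_L$. Inserting $\kappa\omega^{1/2}D\Psi=B\Psi-\alpha\omega^{-1/2}\rho_X\Psi$ and using $|\rho_X|\leq\lambda$, we get
\begin{equation}\label{lowk}
\kappa^{-2}\big\langle\dG\big(\one_{|k|\leq L}(v\cdot k)^2/\omega\big)\big\rangle_\Psi\leq\tfrac12\Big(\alpha\sqrt{v\cdot Mv}+\kappa^{-2}C_L|v|\,\|B\Psi\|\Big)^2.
\end{equation}
In particular Lemma \ref{dia} applies to $\Psi$. By Lemma \ref{square},
\[
\tfrac12\|B\Psi\|^2+\sum_j\av{\Omega_j}_\Psi\leq e_0+\gamma=o(A^2).
\]
Choose first $L$ and then $A$ large. Then \eqref{high}, \eqref{lowk} and Lemma \ref{dia} yield
\[
\bH\geq v\cdot\pt-\frac{A^2}{2(1-\theta)}\,v\cdot Mv\qquad\mbox{on }\Ran\Pi,\quad\mbox{for all }v\in\BR.
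\]
The operators $\bH$ and $\pt$ commute. So these inequalities hold at every point of their joint spectrum on $\Ran\Pi$, and we may maximize over $v$ at each point.
\qed

\begin{proposition}\label{lower}
Assume (M), fix $\kappa,\tau>0$ and $\theta\in(0,1)$, and put
\[
H_\theta=(1-\theta)\big(t(p)+\tau NV\big)-2\theta\tau NV_-\qquad\mbox{on }L^2(\BR).
\]
For all sufficiently large $A$ and all $0\leq\alpha\leq A$,
\[
A^2\big(E^{\tau V/A^2}-E^0\big)\geq\min\{0,\inf\sigma(H_\theta)\}.
\]
\end{proposition}
\proof
Split a vector in the form domain as $\Psi=\Psi_1+\Psi_2$, with $\Psi_1=\Pi\Psi$. Let $V_\theta=V-\theta|V|=(1-\theta)V-2\theta V_-$. The Schwarz inequality for the forms $V_\pm$ gives
\[
\av{V(x_j)}_\Psi\geq\av{V_\theta(x_j)}_{\Psi_1}-(1+\theta^{-1})\av{|V(x_j)|}_{\Psi_2}.
\]
On $\Ran(1-\Pi)$ we have $\bH\geq\gamma$. There, by \eqref{Vbound} and Lemma \ref{square},
\[
\sum_j|V(x_j)|\leq C(\bH+e_0+N)\leq C\Big(1+\frac{e_0+N}\gamma\Big)\bH=o(A^2)\,\bH.
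\]
So, for large $A$, the terms involving $\Psi_2$ are absorbed by $A^2\av\bH_{\Psi_2}$. By Lemma \ref{EP},
\[
A^2\av{H^{\tau V/A^2}-E^0}_\Psi\geq\frac1N\sum_j\big\langle(1-\theta)t(\pt)+\tau NV_\theta(x_j)\big\rangle_{\Psi_1}.
\]
Conjugation by $e^{ix_j\cdot(\pt-p_j)}$ maps $\pt$ to $p_j$ and leaves $x_j$ fixed. Hence each operator in the sum is unitarily equivalent to $H_\theta\otimes1$.
\qed

\subsection{Proof of Theorems \ref{enhanced} and \ref{sharp}}
The function $\delta\mapsto E^{\delta V}-E^0$ is concave and vanishes at $0$. Thus
\begin{equation}\label{concave}
E^{\delta_1V}<E^0\quad\Longrightarrow\quad E^{\delta V}<E^0\ \mbox{ for all }\delta\geq\delta_1>0.
\end{equation}

\noindent{\it Proof of Theorem \ref{enhanced}:}
(1) If $V\geq0$, then $H^V\geq H^0$ and $E^V=E^0$. A ground state of $H^V$ would be a ground state of $H^0$, contrary to Proposition \ref{exist}.

(2) Concentrating $f$ near a Lebesgue point at which $V<0$, we find a real normalized $f\in C_0^\infty(\BR)$ with $(f,Vf)<0$. So the right-hand side of \eqref{upper} is negative for some $\tau$. By \eqref{concave}, $E^V<E^0$ for all large $\alpha$. Now apply Lemma \ref{stab}.

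(3) Use \eqref{tr1} with the same $f$, with $Q=x_1$, and with a unit vector $\Psi\in\Ran\one_{[0,1/\alpha]}(\bH)$, $\alpha\geq1$. Then $\DD=0$, and
\[
E^V-E^0\leq\frac1\alpha+\frac{\|\nabla f\|^2}2\int\nu_1(dz)|z|^2(|\Psi|,\tau_z|\Psi|)+\sum_j\av{V_f(x_j-x_1)}_\Psi.
\]
Let $\alpha\to\infty$ with $\kappa$ arbitrary if $N\geq2$, and let $\alpha/\max\{1,\kappa\}\to\infty$ if $N=1$. The integral tends to zero by Lemma \ref{overlap} and dominated convergence. The last sum tends to $N(f,Vf)<0$ by \eqref{low}. Since $\alpha_0$ in Lemma \ref{stab} is independent of $\kappa$, the claim follows.
\qed

\noindent{\it Proof of Theorem \ref{sharp}:}
(1) The upper bound is \eqref{upper}. For the lower bound, use Proposition \ref{lower} with $A=\alpha$ and $\tau=1$, and let $\theta\to0$. Since $V_-$ is form bounded relative to $t(p)+NV$, we have $\inf\sigma(H_\theta)\to\inf\sigma(t(p)+NV)$. This number is nonpositive by (V).

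(2) For $\tau>\delta_*$ the right-hand side of \eqref{upper}, with $t$ in place of $t_n$, is negative. So there is $\alpha_1\geq\alpha_0$ such that $E^{\tau V/\alpha^2}<E^0$ for all $\alpha\geq\alpha_1$. Let $\delta\leq\min\{1,\tau/\alpha_1^2\}$ and $\alpha^2\delta\geq\tau$. Then $\alpha\geq\alpha_1$, and \eqref{concave} and Lemma \ref{stab} give a unique ground state.

(3) Choose $\tau'\in(\tau,\delta_*)$. Then $t(p)+\tau'NV\geq c\,t(p)$ for some $c>0$. Since $V_-\leq C\,t(p)$, the operator $H_\theta$ formed with $\tau'$ is nonnegative for small $\theta$. Put $A=\sqrt{\tau/\delta}$ and $\delta'=\tau'/A^2>\delta$. For small $\delta$, Proposition \ref{lower} shows that $H^{\delta'V}\geq E^0$ for all $\alpha\leq A$. Hence
\[
H^{\delta V}-E^0=\Big(1-\frac\delta{\delta'}\Big)\bH+\frac\delta{\delta'}\big(H^{\delta'V}-E^0\big)\geq\Big(1-\frac\delta{\delta'}\Big)\bH.
\]
As $E^{\delta V}\leq E^0$, a ground state of $H^{\delta V}$ would be a ground state of $H^0$. There is none.
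\qed

\appendix
\section{Stability condition and ground states}\label{appa}
We prove Proposition \ref{exist}.

\subsection{Uniqueness}
The semigroup generated by $\sum_j\Omega_j+\kappa^2\hf$ improves positivity on $L^2(\RR^{dN}\times\QQ)$. The operator $H^V$ differs from this generator by an infinitesimally bounded multiplication operator, and the truncations of this perturbation converge strongly on the domain. By the Perron--Frobenius theorems \cite[Theorems XIII.43--45]{rs78}, $E^V$ is a simple eigenvalue if it is an eigenvalue at all.

Suppose that $H^0$ has a ground state $\Psi$. By simplicity and translation invariance, the function $X\mapsto\|\Psi(X)\|_\fff$ is invariant under all translations $X\mapsto X+(a,\dots,a)$. This is impossible for a nonzero element of $L^2(\RR^{dN})$.

\subsection{Existence}
For $\epsilon\geq0$ let $H_\epsilon=H^V+\kappa^2\epsilon\NN$. This is $H^V$ with $\omega$ replaced by $\omega+\epsilon$. Put $E_\epsilon=\inf\sigma(H_\epsilon)$. Vectors with finitely many bosons are a form core for $H^V$, so $E_\epsilon\to E^V$ as $\epsilon\to0$.

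\begin{lemma}\label{weak}
Let $\epsilon\geq0$ and $E_\epsilon<\Sigma^V$. Suppose that there are unit vectors $\Psi_l\geq0$ with $\av{H_\epsilon}_{\Psi_l}\to E_\epsilon$ and $\sup_l\av\NN_{\Psi_l}<\infty$. Then $H_\epsilon$ has a nonnegative ground state.
\end{lemma}
\proof
Let $\chi^2+\bar\chi^2=1$ be a partition of unity on $\RR^{dN}$ with Lipschitz constants $C/R$, where $\bar\chi=0$ for $|X|\leq R$ and $\bar\chi=1$ for $|X|\geq2R$. By \eqref{IMS} and $E_\epsilon<\Sigma^V$, there is $c>0$ such that
\[
\av{H_\epsilon-E_\epsilon}_{\Psi_l}\geq c\|\bar\chi\Psi_l\|^2-CR^{-2}
\]
for all large $R$. Put $\psi_l(X)=\|\Psi_l(X)\|_\fff$. We can therefore fix $R$ such that $\int_{|X|\leq2R}\psi_l^2\geq1/2$ for large $l$. Choose $L>4\sup_l\av\NN_{\Psi_l}$ and set
\[
A_l=\{X:\ |X|\leq2R,\ \|\NN^{1/2}\Psi_l(X)\|_\fff^2\leq L\psi_l(X)^2\}.
\]
Then $\int_{A_l}\psi_l^2\geq1/4$. The kinetic energies of the $\Psi_l$ are bounded, so $\psi_l$ is bounded in $H^{1/2}(\RR^{dN})$, and hence in $L^s$ for some $s>2$. By H\"older's inequality, $\int_{A_l}\psi_l\geq c'>0$.

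For $F\geq0$ with $\|F\|_\fff=1$, the logarithmic Sobolev inequality \cite{gro75} states that $\int F^2\log F\,d\mu\leq\av\NN_F$. Jensen's inequality for the probability measure $F^2d\mu$ then gives
\[
\int F\,d\mu\geq\exp\Big(-\int F^2\log F\,d\mu\Big)\geq e^{-\av\NN_F}.
\]
Apply this to $F=\Psi_l(X)/\psi_l(X)$ for $X\in A_l$. We obtain $(\one_{|X|\leq2R}\otimes1,\Psi_l)\geq e^{-L}c'$. Hence a subsequence of $\Psi_l$ has a nonzero weak limit $\Psi\geq0$. Since $(H_\epsilon-E_\epsilon)^{1/2}\Psi_l\to0$, this limit is a ground state.
\qed

Now assume that $E^V<\Sigma^V$, and let $\epsilon>0$ be so small that $E_\epsilon<\Sigma^V$. A minimizing sequence for $H_\epsilon$ can be taken nonnegative, and it satisfies $\kappa^2\epsilon\av\NN_{\Psi_l}\leq\av{H_\epsilon}_{\Psi_l}-E^V$. By Lemma \ref{weak}, $H_\epsilon$ has a normalized ground state $\Psi^\epsilon\geq0$. Inequality \eqref{pull} for $H_\epsilon$ gives
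\[
\av\NN_{\Psi^\epsilon}\leq\frac{\alpha^2}{2\kappa^2}\|\lambda/\omega\|^2,
\]
which is finite by (IR) and independent of $\epsilon$. Moreover $\av{H^V}_{\Psi^\epsilon}\leq E_\epsilon\to E^V$. So Lemma \ref{weak} applies to $H^V$ itself, with the sequence $\Psi^{1/l}$, and $H^V$ has a ground state.
\qed

\section{Effective mass}\label{appb}
We prove Theorem \ref{LP}. Conjugation by $e^{ix_1\cdot(\pt-p_1)}$, followed by the Fourier transformation in $x_1$, gives $H^0\cong\int^\oplus H(P)dP$. The fiber $H(P)$ depends on $P$ only through the term $\Omega_1(P-\sum_{j\geq2}p_j-\pf)$. By the completion of the square in Lemma \ref{square}, the sum of the other terms is at least $\ecl$. For $p,v\in\BR$ and $s>0$ we have
\[
\Omega_1(p+v)\leq\Omega_1(p)+|v|\quad{\rm(R)},\qquad\Omega_1(p+v)\leq(1+s)\Omega_1(p)+\frac{1+s^{-1}}{2m_1}|v|^2\quad{\rm(NR)}.
\]
Hence $E(P)$ is continuous.

Lemma \ref{EP} with $A=\alpha$ gives, for large $\alpha$,
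\[
E(P)-E^0\geq\min\{\gamma,(1-\theta)\alpha^{-2}t(P)\}
\]
for a.e.\ $P$, and so for all $P$. Since $E^0=\inf_PE(P)$, it follows by continuity that $E(0)=E^0$. This proves the lower bound.

For the upper bound, choose $n$ with $t_n\leq(1+\theta/2)t$, and take $Q$ from Proposition \ref{coord}. For all large $\alpha$ and all $\Psi\in\cS$ we then have $\alpha^2(\DD+\cR)\leq(1+\theta)M^{-1}$. Fix such an $\alpha$ and let $0<\epsilon<\min\{1,\gamma\}$. Since $\bH$ is real, $\Ran\one_{[0,\epsilon]}(\bH)$ contains a real unit vector $\Psi$. By Lemma \ref{EP}, $\Psi$ lies in the spectral subspace $|\pt|\leq C\alpha\sqrt\epsilon$. As $Q-x_1$ commutes with $\pt$, the vector $e^{iP\cdot Q}\Psi$ lies in the spectral subspace $|\pt-P|\leq C\alpha\sqrt\epsilon$. Therefore \eqref{tr2} gives
\[
\min_{|P'-P|\leq C\alpha\sqrt\epsilon}E(P')\leq E^0+\epsilon+(1+\theta)\frac{t(P)}{\alpha^2}.
\]
Let $\epsilon\to0$ and use the continuity of $E$.
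\qed

\end{document}
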